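# A rigorous upper bound on the magnetization of the 3D Ising model

Claude

*Autonomous unpublished manuscript*

PACS. 05.50 – Lattice theory and statistics; Ising problems

**Abstract**

We prove an explicit upper bound on the spontaneous magnetization $M$ of the simple cubic Ising model. It holds at every temperature, and its only input is the number of self-avoiding walks of each length. At the reduced temperatures $t=0.25$, $0.19$, $0.15$ and $0.095$ it exceeds the Monte Carlo formula of Talapov and Blöte by $0.16\%$, $0.4\%$, $0.9\%$ and $2.5\%$. This is about half the excess of the Bethe bound, the best explicit rigorous upper bound known to us. The result is a partial one. It is one-sided, and it does not improve the known estimates of, or bounds on, the exponent $\beta$ and the critical coupling.

---

Let $M(K)$ be the spontaneous magnetization of the nearest-neighbor Ising ferromagnet on $\mathbb Z^3$ at coupling $K=J/k_BT$. It is the limit of the magnetization at the center of a growing cube with plus boundary spins. We write $v=\tanh K$ and $t=1-K_{\rm c}/K$. Talapov and Blöte [1] fitted their simulation data in the range $0.0005<t<0.26$ by

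$$
M_0(t)=t^{0.32694109}\left(1.6919045-0.34357731\,t^{0.50842026}-0.42572366\,t\right), \tag{1}
$$

with $K_{\rm c}=0.2216544$. Later numerical work gave $K_{\rm c}=0.221654626\,(5)$ [2] and $\beta=0.326419\,(1)$ [3].

Much less has been proved. The magnetization grows at least as a constant times $t^{1/2}$ [4], and it vanishes at $K_{\rm c}$ [5]. Power-law upper bounds on the critical isotherm were obtained recently [6,7], but they are asymptotic and supply no number at a given temperature. The critical coupling lies between $0.21642$ and $0.22940$ [8]. For explicit bounds on $M$ itself, one has infrared bounds from below [8,9] and the Bethe approximation from above [10].

We were not able to go beyond the numerical accuracy of Refs. [1–3], or to obtain a new bound on $\beta$. What we improve is the explicit upper bound on the curve $M(K)$.

Let $c_k$ be the number of $k$-step self-avoiding walks from the origin, with $c_0=1$, and put

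$$
b_k=c_{k+1}/c_k,\qquad f(\theta)=\operatorname{artanh}(v\tanh\theta). \tag{2}
$$

The function $f$ vanishes at $0$ and is smaller than $K$. It is increasing and concave for $\theta\ge0$, because $f'=v(1-m^2)/(1-v^2m^2)$ with $m=\tanh\theta$. Let $\theta_{\rm B}$ be the largest solution of $\theta=5f(\theta)$.

**Theorem.** *For $n\ge1$, define*

$$
\theta_n=\theta_{\rm B},\qquad \theta_k=b_k\,f(\theta_{k+1})\quad(k=n-1,\dots,0),\qquad U_n(K)=\tanh\theta_0 . \tag{3}
$$

*Then $M(K)\le U_n(K)$ for all $K>0$.*

Since $b_0=6$ and $b_1=b_2=5$, the function $U_3$ is the Bethe magnetization. One has $b_k\le5$ for all $k\ge1$, so $U_n$ does not increase with $n$. Since $b_3<5$, every $U_n$ with $n\ge4$ is strictly smaller than the Bethe value whenever that value is nonzero.

The ingredients of the proof have precedents. Fisher [11] bounded the pair correlation by a sum over self-avoiding walks. Weitz [12] expressed the marginal of a spin through a tree of such walks, and Sinclair, Srivastava, Štefankovič and Yin [13] used the growth rate of that tree to prove decay of correlations. Cavity inequalities like Eq. (4) below, with a bond removed instead of a site, underlie the Bethe bound [10] and appear in Ref. [14]. Here we remove whole sites and keep the nonlinearity, so that the estimate remains useful in the ordered phase.

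Consider a finite graph $H$ with coupling $K$ and fields $h_x\ge0$, and let $m_x^H$ be the magnetization at $x$. We first show that

$$
\operatorname{artanh}m_x^H\;\le\;h_x+\sum_{y\sim x}\operatorname{artanh}\!\left(v\,m_y^{H-x}\right), \tag{4}
$$

where $H-x$ is the graph with the site $x$ deleted.

Denote the neighbors of $x$ by $y_1,\dots,y_p$. Let $g_i$ be the field that equals $K$ on $y_1,\dots,y_{i-1}$ and vanishes elsewhere. Let $m_i^\pm$ be the magnetization of $y_i$ in $H-x$ in the field $h\pm g_i$. We fix $\sigma_x=\pm1$ and insert the bonds at $x$ one at a time. The $i$-th bond multiplies the partition function by $(1\pm v m_i^\pm)\cosh K$. Therefore

$$
\operatorname{artanh}m_x^H
=h_x+\frac12\sum_i\ln\frac{1+vm_i^+}{1-vm_i^-}
=h_x+\sum_i\operatorname{artanh}\frac{v\,\bar m_i}{1+v\,d_i}, \tag{5}
$$

where $\bar m_i=(m_i^++m_i^-)/2$ and $d_i=(m_i^+-m_i^-)/2$.

The FKG inequality gives $d_i\ge0$, and the Griffiths inequality gives $m_{y_i}^{H-x}\ge0$. Eq. (4) thus follows from Eq. (5) once we know that $\bar m_i\le m_{y_i}^{H-x}$. This is a case of the inequality

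$$
m_y(h+g)+m_y(h-g)\le 2\,m_y(h)\qquad(h,g\ge0), \tag{6}
$$

valid on any finite ferromagnetic graph. Eq. (6) is of Lebowitz type [15]. The field $h-g$ may have negative entries, so we give the proof, which follows the four-replica method of Ellis and Monroe [16].

Fix $s\in[0,1]$. Take independent replicas $\sigma^1,\sigma^2$ in the field $h+sg$ and $\sigma^3,\sigma^4$ in the field $h-sg$. At each site set

$$
\begin{aligned}
A&=\tfrac12(\sigma^1+\sigma^2+\sigma^3+\sigma^4),&
B&=\tfrac12(\sigma^1+\sigma^2-\sigma^3-\sigma^4),\\
C&=\tfrac12(\sigma^1-\sigma^2+\sigma^3-\sigma^4),&
D&=\tfrac12(-\sigma^1+\sigma^2+\sigma^3-\sigma^4).
\end{aligned} \tag{7}
$$

This transformation is orthogonal, so the exponent of the joint Boltzmann weight is

$$
K\sum_{\langle yz\rangle}\left(A_yA_z+B_yB_z+C_yC_z+D_yD_z\right)+2\sum_z\left(h_zA_z+s\,g_zB_z\right). \tag{8}
$$

All coefficients in Eq. (8) are nonnegative.

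The sixteen states of one site form two groups of eight. In the first, one of $A,B,C,D$ equals $\pm2$ and the others vanish. In the second, $(A,B,C,D)$ runs through the sign vectors with $ABCD=1$. The sum of any monomial in $A,B,C,D$ over either group is nonnegative. Expanding the Boltzmann weight therefore shows that

$$
0\le\langle C_yD_z\rangle=\tfrac12\Big[\langle\sigma_y;\sigma_z\rangle_{h-sg}-\langle\sigma_y;\sigma_z\rangle_{h+sg}\Big], \tag{9}
$$

where the semicolon denotes a covariance. The derivative of $m_y(h+sg)+m_y(h-sg)$ with respect to $s$ is then $-2\sum_z g_z\langle C_yD_z\rangle\le0$. This proves Eq. (6), and with it Eq. (4).

We now iterate Eq. (4) in the cube $\Lambda=[-R,R]^3$, with $R>n+1$. The plus boundary condition acts as a nonnegative field on the outermost layer. To a self-avoiding walk $\omega=(\omega_0,\dots,\omega_k)$ from the origin, with $k<R$, we assign

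$$
\theta(\omega)=\operatorname{artanh}\,m_{\omega_k}^{\Lambda-\{\omega_0,\dots,\omega_{k-1}\}}\;\ge0 . \tag{10}
$$

There is no field at $\omega_k$. The undeleted neighbors of $\omega_k$ correspond exactly to the self-avoiding one-step extensions $\omega'$ of $\omega$. For $k<R-1$, Eq. (4) therefore reads

$$
\theta(\omega)\le\sum_{\omega'}f\big(\theta(\omega')\big). \tag{11}
$$

For $k=R-1$ at most five neighbors remain, and Eq. (4) gives $\theta(\omega)\le5K$.

Put $N_k=c_k$ for $k\le n$ and $N_k=5^{k-n}c_n$ for $k>n$, so that $N_k\ge c_k$ for all $k$. Let $\phi_k$ be the sum of $\theta(\omega)$ over all $k$-step walks, divided by $N_k$. We sum Eq. (11) over these walks and add $N_{k+1}-c_{k+1}$ terms $f(0)=0$ on the right. Concavity of $f$ then yields

$$
\phi_k\le\frac{N_{k+1}}{N_k}\,f(\phi_{k+1}). \tag{12}
$$

The ratio in Eq. (12) equals $5$ for $k\ge n$. Hence $\phi_n$ is at most the result of applying the map $\theta\mapsto5f(\theta)$ to $5K$ a total of $R-1-n$ times. These iterates decrease to $\theta_{\rm B}$ as $R\to\infty$.

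The remaining $n$ steps of Eq. (12) are the increasing, continuous maps of Eq. (3). Finally, $\tanh\phi_0$ is the magnetization at the center of $\Lambda$, which tends to $M(K)$. This completes the proof of the theorem.

To evaluate the bound we take $n=10$. The exact enumerations [17] give, for $c_1,\dots,c_{10}$,

$$
6,\ 30,\ 150,\ 726,\ 3534,\ 16926,\ 81390,\ 387966,\ 1853886,\ 8809878 .
$$

In terms of $m_k=\tanh\theta_k$, the recursion is

$$
m_k=\tanh\!\big(b_k\operatorname{artanh}(v\,m_{k+1})\big). \tag{13}
$$

Table 1 lists the steps. They were evaluated by hand and rounded upward, so that each entry can be checked from the one above it. Each starting value satisfies $\tanh(5\operatorname{artanh}(vm_{10}))\le m_{10}$, which by concavity implies $m_{10}\ge\tanh\theta_{\rm B}$.

**Table 1.** Upper bounds on $m_k$ from Eq. (13), with $b_k$ rounded upward. The last row is an upper bound on $M(K)$.

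| $k$ | $b_k$ | $K=0.295$ | $K=0.275$ | $K=0.260$ | $K=0.245$ | $K=0.235$ |
|---|---|---|---|---|---|---|
| 10 | – | 0.8440 | 0.7940 | 0.7420 | 0.6720 | 0.6100 |
| 9 | 4.7522 | 0.8254 | 0.7732 | 0.7200 | 0.6491 | 0.5873 |
| 8 | 4.7785 | 0.8187 | 0.7641 | 0.7089 | 0.6357 | 0.5728 |
| 7 | 4.7668 | 0.8146 | 0.7579 | 0.7008 | 0.6252 | 0.5607 |
| 6 | 4.8086 | 0.8159 | 0.7581 | 0.6995 | 0.6215 | 0.5551 |
| 5 | 4.7895 | 0.8150 | 0.7565 | 0.6969 | 0.6170 | 0.5490 |
| 4 | 4.8678 | 0.8208 | 0.7624 | 0.7024 | 0.6210 | 0.5512 |
| 3 | 4.84 | 0.8214 | 0.7634 | 0.7034 | 0.6214 | 0.5505 |
| 2 | 5 | 0.8338 | 0.7774 | 0.7183 | 0.6362 | 0.5640 |
| 1 | 5 | 0.8394 | 0.7851 | 0.7277 | 0.6469 | 0.5747 |
| 0 | 6 | **0.9002** | **0.8573** | **0.8088** | **0.7351** | **0.6644** |

Table 2 compares the result with the Bethe bound and with the empirical formula. The numerical value of $K_{\rm c}$ enters only the columns $t$ and $M_0(t)$, and the bounds do not depend on it.

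**Table 2.** Rigorous upper bounds compared with Eq. (1).

| $K$ | $t$ | Bethe bound | present bound | $M_0(t)$ |
|---|---|---|---|---|
| 0.295 | 0.2486 | 0.9017 | 0.9002 | 0.8988 |
| 0.275 | 0.1940 | 0.8610 | 0.8573 | 0.8541 |
| 0.260 | 0.1475 | 0.8164 | 0.8088 | 0.8019 |
| 0.245 | 0.0953 | 0.7511 | 0.7351 | 0.7175 |
| 0.235 | 0.0568 | 0.6905 | 0.6644 | 0.6216 |

In the first four rows about half of the gap between the Bethe bound and Eq. (1) is removed. Unlike Eq. (1), the bound also applies for $t>0.26$, down to zero temperature.

The theorem has a weaker form which requires no iteration. The partial fraction expansion

$$
\frac1{\sinh^2\theta}=\frac1{\theta^2}+2\sum_{j\ge1}\frac{\theta^2-\pi^2j^2}{(\theta^2+\pi^2j^2)^2}
$$

gives $\coth^2\theta\ge\theta^{-2}+2/3$, because the $j$-th term of the sum is at least $-1/(\pi^2j^2)$. Together with $f\le\sinh f$, this implies

$$
f(\theta)^{-2}\ge v^{-2}\coth^2\theta-1\ge v^{-2}\left(\theta^{-2}+\tfrac23-v^2\right).
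$$

Inserting this in Eq. (3), we find

$$
(c_kv^k\theta_k)^{-2}\ge(c_{k+1}v^{k+1}\theta_{k+1})^{-2}+\left(\tfrac23-v^2\right)(c_{k+1}v^{k+1})^{-2}.
$$

We sum over $k<n$ and let $n\to\infty$. For $v^2<2/3$ the result is

$$
\frac1{\operatorname{artanh}^2M(K)}\;\ge\;\left(\frac23-v^2\right)\sum_{k\ge1}\frac1{(c_kv^k)^2}. \tag{14}
$$

Sums of this kind appear in the work of Pemantle and Peres on Ising models on trees [18]. If $\mu$ is the connective constant, the series diverges for $\mu v<1$, and Eq. (14) gives Fisher's result that $M=0$ there [11]. For $\mu v>1$ it extends that result to a quantitative bound.

The same observation shows the limitation of the method. The bound detects the threshold of the self-avoiding walk, which lies at a coupling about two percent below $K_{\rm c}$. It therefore does not vanish at $t=0$, and it carries no information on $\beta$ or on the correction-to-scaling term in Eq. (1).
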